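\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{titlesec}

\titlelabel{\thetitle.\quad}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}
\numberwithin{equation}{section}
\setenumerate{label={(\normalfont\arabic*)}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\RMod}{R\mbox{-}\mathrm{Mod}}

\begin{document}

\title{A short proof of the completeness of the induced cotorsion pairs for quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complete cotorsion pair $(\A,\B)$ in an abelian category $\C$ induces a complete cotorsion pair $(\Phi(\A),\Rep(Q,\B))$ in the category of representations of a left rooted quiver $Q$, as soon as the coproducts which define $\Phi(\A)$ exist. We prove this theorem, and with it its dual, directly from the definitions. One triangular matrix gives the orthogonality of the two classes and both approximation sequences. By a separate argument, we extend Odaba\c{s}{\i}'s result on module-valued representations of $A_\infty^\infty$ to all quivers with finitely many arrows at each vertex.
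\end{abstract}

\section{Introduction}

Let $(\A,\B)$ be a cotorsion pair in an abelian category $\C$, and let $Q$ be a quiver. In analogy with the case of chain complexes, and under suitable conditions on $\C$, Holm and J{\o}rgensen \cite[Theorem 7.4]{HJ19} construct in $\Rep(Q,\C)$ the cotorsion pairs
$$(\Phi(\A),\Phi(\A)^\perp)\qquad\text{and}\qquad({}^\perp\Psi(\B),\Psi(\B)).$$
They ask whether these inherit completeness from $(\A,\B)$ \cite[Question 7.7]{HJ19}. The main theorem of Odaba\c{s}{\i} \cite[Theorem 4.1.3]{Oda19} says that the first pair does if $Q$ is left rooted, $(\A,\B)$ is hereditary and the relevant coproducts are exact, and dually for the second. Di, Li, Liang and Xu \cite{DLLX21} removed heredity, and a version without exactness is in Argud\'in-Monroy and Mendoza \cite[Theorem 4.14]{AM23}. For extensions to linear Reedy categories, see \cite[Theorem 6.2]{DS24} and \cite[Section 9]{DLL26}.

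Our purpose is to give a simpler proof. Sections 2 and 3 fix notation. In Section 4 we prove the following form of the theorem, which contains Odaba\c{s}{\i}'s.

\medskip
\noindent\textbf{Theorem \ref{main}:} Let $(\A,\B)$ be a complete cotorsion pair in an abelian category $\C$.
\begin{enumerate}
\item If $Q$ is left rooted and $\C$ has $|Q_1^{*\to i}|$-indexed coproducts for each vertex $i$, then $(\Phi(\A),\Rep(Q,\B))$ is a complete cotorsion pair in $\Rep(Q,\C)$.
\item If $Q$ is right rooted and $\C$ has $|Q_1^{i\to *}|$-indexed products for each vertex $i$, then $(\Rep(Q,\A),\Psi(\B))$ is a complete cotorsion pair in $\Rep(Q,\C)$.
\end{enumerate}

The closest earlier proof is that of \cite{DLLX21}. It starts from vertexwise precovers and corrects them along an ordinal-indexed inverse system of short exact sequences of representations, carrying four conditions through the successor and limit steps. Preenvelopes then come from Salce's Lemma. Like \cite{Oda19}, it takes two results from \cite[Theorems 7.4 and 7.9]{HJ19}: that $(\Phi(\A),\Phi(\A)^\perp)$ is a cotorsion pair, and that $\Rep(Q,\B)\subseteq\Phi(\A)^\perp$. These rest on $\Ext$ formulas for stalk representations, a further transfinite inverse system and the dual Eklof Lemma.

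We keep two ideas from these papers. One is to start from vertexwise approximations. The other is to make a structure map monic by adding a summand from $\B$ to its target. This appears in \cite[Lemma 4.1.1]{Oda19}, and taking the summand from a special preenvelope is due to \cite{DLLX21}. What we add is to treat all these summands as a representation $W$ in its own right, attached afterwards by a triangular matrix. This shortens the argument in three ways.
\begin{enumerate}[label=(\roman*)]
\item $W$ is defined by one recursive formula, which has no inductive hypothesis to maintain and does not involve the arrows of the representation being approximated. No inverse system is needed.
\item Attaching $W$ to both ends of a morphism changes neither its kernel nor its cokernel. Precovers and preenvelopes are therefore obtained together, without Salce's Lemma.
\item The same matrix reduces orthogonality to one equation, solved vertex by vertex. In our setting the two results of \cite{HJ19} become part of the conclusion.
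\end{enumerate}
Working vertex by vertex is familiar from diagrams over direct categories \cite[Section 5.1]{Hov99}. That route requires relative latching maps and the translation between cotorsion pairs and weak factorization systems \cite{Hov02}. We use neither, and the proof of Theorem \ref{main} forms no pushout or pullback.

Odaba\c{s}{\i} also treats hereditary cotorsion pairs of modules for the infinite line quiver $A_\infty^\infty$ \cite[Theorem 5.4]{Oda19}. Section 5, which is not needed for the main theorem, proves a generalization in which loops and oriented cycles are allowed.

\medskip
\noindent\textbf{Theorem \ref{finite}:} Let $(\A,\B)$ be a complete hereditary cotorsion pair in $\RMod$. If $Q$ is target-finite, then $(\Phi(\A),\Phi(\A)^\perp)$ is a complete hereditary cotorsion pair. If $Q$ is source-finite, then so is $({}^\perp\Psi(\B),\Psi(\B))$.

\section{Quiver representations}

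In what follows, $\C$ is an abelian category and $Q=(Q_0,Q_1)$ is a quiver.

\subsection{Rooted quivers.}\label{rooted}
We write $Q_1^{*\to i}$ and $Q_1^{i\to *}$ for the sets of arrows ending and starting at $i$. The sources $s(a)$ of the arrows $a\in Q_1^{*\to i}$ are the \emph{predecessors} of $i$. The quiver is \emph{left rooted} if it has no infinite sequence of arrows $\cdots\to\bullet\to\bullet\to\bullet$. This agrees with the definition by a transfinite sequence of sets of vertices \cite[Proposition 3.6]{EOT04}.

In other words, the predecessor relation is well founded. So we may use induction and recursion on vertices: when proving a statement or making a choice at $i$, we may assume this done at all predecessors of $i$. The quiver is \emph{right rooted} if $Q^{op}$ is left rooted.

\subsection{Structure maps.}\label{structure}
Assume that $\C$ has $|Q_1^{*\to i}|$-indexed coproducts for each $i$. A \emph{family} is an object $M=(M(i))_{i\in Q_0}$ of the product category $\C^{Q_0}$. The formula
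$$LM(i):=\bigoplus_{a\in Q_1^{*\to i}}M(s(a))$$
defines an additive endofunctor $L$ of $\C^{Q_0}$. On objects and on morphisms, its value at $i$ involves only the predecessors of $i$.

A representation $X\in\Rep(Q,\C)$ is a family together with a \emph{structure map} $\varphi^X\colon LX\to X$, an arbitrary morphism of families whose components are the maps $X(a)$. A morphism of representations is a morphism of families $u\colon X\to Y$ with $u\varphi^X=\varphi^Y Lu$. Kernels and cokernels are computed at each vertex.

\subsection{}\label{classes}
For a class $\F$ of objects of $\C$, put
\begin{align*}
\Rep(Q,\F)&:=\{X\mid X(i)\in\F\text{ for all }i\},\\
\Phi(\F)&:=\{X\mid \varphi_i^X\text{ is monic with cokernel in }\F\text{ for all }i\}.
\end{align*}
Dually, when the products exist, $\Psi(\F)$ consists of those $X$ for which each map $X(i)\to\prod_{a\colon i\to j}X(j)$ is epic with kernel in $\F$. The identification $\Rep(Q,\C)^{op}=\Rep(Q^{op},\C^{op})$ exchanges $\Psi$ and $\Phi$.

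\subsection{Twisted sums.}\label{twisted}
Let $X,Y$ be representations and let $\delta\colon LX\to Y$ be a morphism of families. We denote by $X\oplus_\delta Y$ the family $X\oplus Y$ with the structure map
$$\begin{pmatrix}\varphi^X&0\\ \delta&\varphi^Y\end{pmatrix}\colon\ LX\oplus LY\longrightarrow X\oplus Y.$$
This is the classical matrix form of an extension of representations. We use two of its properties.
\begin{enumerate}[label=(\alph*)]
\item An exact sequence $0\to Y\to E\to X\to0$ which splits at each vertex is isomorphic to $0\to Y\to X\oplus_\delta Y\to X\to 0$ for some $\delta$. Indeed, $E=X\oplus Y$ as a family, and the other three entries of $\varphi^E$ are forced because the inclusion and the projection are morphisms of representations.
\item A morphism of representations $u\colon X'\to X$ gives a morphism of representations
$$u\oplus\id\colon\ X'\oplus_{\delta Lu}Y\longrightarrow X\oplus_\delta Y,$$
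as one sees by multiplying the matrices. The projections onto $X'$ and $X$ induce isomorphisms $\Ker(u\oplus\id)\cong\Ker u$ and $\Coker(u\oplus\id)\cong\Coker u$, since they do so at each vertex.
\end{enumerate}

\section{Cotorsion pairs}

\subsection{}
Orthogonal classes are taken with respect to the Yoneda $\Ext^1$. A pair of classes $(\A,\B)$ is a \emph{cotorsion pair} if $\A^\perp=\B$ and ${}^\perp\B=\A$. It is \emph{complete} if each object $C$ admits exact sequences
$$0\to B\to A\to C\to0\qquad\text{and}\qquad 0\to C\to B'\to A'\to0$$
with $A,A'\in\A$ and $B,B'\in\B$. Then $A\to C$ is a \emph{special $\A$-precover} and $C\to B'$ is a \emph{special $\B$-preenvelope}. The pair is \emph{hereditary} if $\Ext^n(\A,\B)=0$ for all $n\geq1$.

\subsection{}\label{basic}
Let $(\A,\B)$ be a cotorsion pair. Additivity and the exact sequences of $\Ext$ give the following.
\begin{enumerate}[label=(\alph*)]
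\item A morphism from an object of $\A$ lifts along any epimorphism with kernel in $\B$. A morphism to an object of $\B$ extends along any monomorphism with cokernel in $\A$.
\item Both classes are closed under extensions and direct summands.
\item $\A$ is closed under those coproducts which exist. Indeed, given $0\to B\to E\to\bigoplus A_k\to0$ with $B\in\B$ and all $A_k\in\A$, the coproduct injections lift to $E$ by (a), and the lifts define a section.
\end{enumerate}

\section{Completeness of cotorsion pairs in $\Rep(Q,\C)$}

In the next two lemmas, $Q$ is left rooted, $\C$ has the coproducts required in \ref{structure}, and $(\A,\B)$ is a complete cotorsion pair in $\C$.

\subsection{Lemma.}\label{orthogonal}
If $A\in\Phi(\A)$ and $B\in\Rep(Q,\B)$, then $\Ext^1(A,B)=0$.

\begin{proof}
The object $A(i)$ is an extension of $\Coker\varphi_i^A$ by $LA(i)$, so it lies in $\A$ by induction on vertices and \ref{basic}(b),(c). Hence any extension of $A$ by $B$ splits at each vertex, and so has the form $A\oplus_\delta B$. A morphism of families $\binom{\id}{h}\colon A\to A\oplus_\delta B$ is a section in $\Rep(Q,\C)$ exactly when
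$$h_i\,\varphi_i^A=\delta_i+\varphi_i^B\,(Lh)_i\qquad\text{for all }i.$$
The right-hand side involves $h$ only at the predecessors of $i$. Recursively, let $h_i$ be an extension of it along $\varphi_i^A$, which exists by \ref{basic}(a).
\end{proof}

\subsection{Lemma.}\label{attach}
For each $A\in\Rep(Q,\A)$ there are $W\in\Rep(Q,\B)$ and $\delta\colon LA\to W$ such that $A\oplus_\delta W\in\Phi(\A)$.

\begin{proof}
Define $W(i)$, $\delta_i$ and $\varphi_i^W$ recursively by choosing a special $\B$-preenvelope
$$e_i=(\delta_i,\ \varphi_i^W)\colon\ LA(i)\oplus LW(i)\longrightarrow W(i).$$
Write $M$ for the source of $e_i$, and put $f=(\varphi_i^A,\ 0)\colon M\to A(i)$. The structure map of $A\oplus_\delta W$ at $i$ is the composite
$$M\xrightarrow{\ \binom{f}{\id}\ }A(i)\oplus M\xrightarrow{\ \id\oplus e_i\ }A(i)\oplus W(i).$$
Both maps are monic, with cokernels $A(i)\in\A$ and $\Coker e_i\in\A$. So the composite is monic, and its cokernel, an extension of these two objects, lies in $\A$.
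\end{proof}

\subsection{Theorem.}\label{main}
Let $(\A,\B)$ be a complete cotorsion pair in an abelian category $\C$.
\begin{enumerate}
\item If $Q$ is left rooted and $\C$ has $|Q_1^{*\to i}|$-indexed coproducts for each vertex $i$, then $(\Phi(\A),\Rep(Q,\B))$ is a complete cotorsion pair in $\Rep(Q,\C)$. In particular, it equals $(\Phi(\A),\Phi(\A)^\perp)$.
\item If $Q$ is right rooted and $\C$ has $|Q_1^{i\to *}|$-indexed products for each vertex $i$, then $(\Rep(Q,\A),\Psi(\B))$ is a complete cotorsion pair in $\Rep(Q,\C)$. In particular, it equals $({}^\perp\Psi(\B),\Psi(\B))$.
\end{enumerate}

\begin{proof}
Statement (2) is (1) for $Q^{op}$ and the pair $(\B,\A)$ in $\C^{op}$. To prove (1), let $X$ be a representation. Choose special $\A$-precovers $p_i\colon A(i)\to X(i)$ and special $\B$-preenvelopes $\eta_i\colon X(i)\to B'(i)$. For each arrow $a\colon j\to i$, use \ref{basic}(a) to lift $X(a)p_j$ along $p_i$ and to extend $\eta_iX(a)$ along $\eta_j$. This makes $A$ and $B'$ into representations, and gives exact sequences
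$$0\to B\xrightarrow{u}A\xrightarrow{p}X\to0,\qquad 0\to X\xrightarrow{\eta}B'\xrightarrow{u'}A'\to0$$
with $A,A'\in\Rep(Q,\A)$ and $B,B'\in\Rep(Q,\B)$.

Take $(W,\delta)$ for $A$ and $(W',\delta')$ for $A'$ as in Lemma \ref{attach}. By \ref{twisted}(b) we obtain exact sequences
\begin{gather}
0\to B\oplus_{\delta Lu}W\to A\oplus_\delta W\to X\to0,\label{cover}\\
0\to X\to B'\oplus_{\delta'Lu'}W'\to A'\oplus_{\delta'}W'\to0.\label{envelope}
\end{gather}
In each of them, the first twisted sum lies in $\Rep(Q,\B)$ and the second in $\Phi(\A)$. These are the required approximations.

The two classes are orthogonal by Lemma \ref{orthogonal}. Both are closed under direct summands, by \ref{basic}(b) and because $\varphi^{Y\oplus Z}=\varphi^Y\oplus\varphi^Z$. If $X\in{}^\perp\Rep(Q,\B)$, then \eqref{cover} splits, so $X\in\Phi(\A)$. If $X\in\Phi(\A)^\perp$, then \eqref{envelope} splits, so $X\in\Rep(Q,\B)$. Thus the two classes form a cotorsion pair.
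\end{proof}

\section{Quivers which need not be rooted}

Call $Q$ \emph{target-finite} if all the sets $Q_1^{*\to i}$ are finite, and \emph{source-finite} if all the sets $Q_1^{i\to*}$ are finite. The quiver $A_\infty^\infty$ is both. As in \cite[Lemma 5.3]{Oda19}, we lift extensions using heredity and then pass to a limit. Here each step treats all vertices at once, so the shape of the quiver plays no further role. We say that a family lies in $\A$ or $\B$ if all its members do.

\subsection{}\label{standard}
In this section, $\C$ is the category $\RMod$ of left modules over a ring $R$, or its opposite. A \emph{tower} is an inverse system indexed by the natural numbers. We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item $\Rep(Q,\C)$ has enough injectives, since categories of module-valued representations have enough injectives and projectives.
\item The limit of a tower of short exact sequences in $\C$ is short exact if the transition maps between the left-hand terms are epic. For $\RMod$ this is the Mittag-Leffler criterion. For its opposite it follows from the exactness of direct limits of modules.
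\item (Dual Eklof Lemma, \cite[Lemma 6.8]{HJ19}.) Let $\F$ be a class of objects in a complete abelian category. If $\cdots\to B_1\to B_0=0$ is a tower of epimorphisms with kernels in $\F^\perp$, then $\varprojlim B_n\in\F^\perp$.
\item (\cite[Lemma 6.17]{Sto13}.) A complete cotorsion pair in an abelian category is hereditary if and only if its left class is closed under kernels of epimorphisms.
\end{enumerate}

The next lemma is a variant of \cite[Proposition 5.4]{HJ19}.

\subsection{Lemma.}\label{zero}
Let $(\A,\B)$ be a cotorsion pair in $\C$. If $K\in\Rep(Q,\B)$ and $\varphi^K=0$, then $K\in\Phi(\A)^\perp$.

\begin{proof}
Let $0\to K\to E\to A\to0$ be exact with $A\in\Phi(\A)$. Since $L$ is right exact and $\varphi^A$ is monic, the Snake Lemma gives an exact sequence of families $0\to K\to\Coker\varphi^E\to\Coker\varphi^A\to0$. It splits because $K$ lies in $\B$ and $\Coker\varphi^A$ lies in $\A$. The resulting retraction $r\colon E\to\Coker\varphi^E\to K$ satisfies $r\varphi^E=0=\varphi^KLr$, so it is a morphism of representations.
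\end{proof}

\subsection{Theorem.}\label{finite}
Let $(\A,\B)$ be a complete hereditary cotorsion pair in $\RMod$. If $Q$ is target-finite, then $(\Phi(\A),\Phi(\A)^\perp)$ is a complete hereditary cotorsion pair. If $Q$ is source-finite, then so is $({}^\perp\Psi(\B),\Psi(\B))$.

\begin{proof}
By duality, it suffices to prove the first assertion for both choices of $\C$ in \ref{standard}. As $Q$ is target-finite, $L$ is exact, commutes with limits and preserves families in $\B$. Let $X_0=X$ be a representation.

We first factor $\varphi^X$ in the category of families, as in \cite[Section 5]{Hov02}. Choose an epimorphism $q\colon P\to X$ with $P$ in $\A$. Let $N$ be the kernel of $(\varphi^X,q)\colon LX\oplus P\to X$, choose a special $\B$-preenvelope $N\to K$, and let $X_1$ be the pushout of $K\leftarrow N\to LX\oplus P$. Then $\varphi^X=p_0\psi_0$, where $p_0\colon X_1\to X_0$ is epic with kernel $K$, and $\psi_0\colon LX_0\to X_1$ is monic. The cokernel $Z$ of $\psi_0$ is an extension of $K/N$ by $P$, so it lies in $\A$.

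Suppose that we have an exact sequence of families
$$\mathbb E_n\colon\quad 0\to LX_n\xrightarrow{\psi_n}X_{n+1}\to Z\to0$$
and an epimorphism $p_n\colon X_{n+1}\to X_n$ with kernel in $\B$. Then $Lp_n$ is also epic with kernel in $\B$. By heredity, $\Ext^1(Z,LX_{n+1})\to\Ext^1(Z,LX_n)$ is onto. This gives $\mathbb E_{n+1}$ and a morphism $(Lp_n,p_{n+1},\id)\colon\mathbb E_{n+1}\to\mathbb E_n$. By the Snake Lemma, $p_{n+1}$ is epic with kernel $\Ker Lp_n$, so the construction continues.

Give $X_n$ the structure map $p_n\psi_n$. The identity $p_{n+1}\psi_{n+1}=\psi_nLp_n$ shows that $p_n$ is a morphism of representations and that its kernel has zero structure map. Thus $\Ker p_n\in\Phi(\A)^\perp$ by Lemma \ref{zero}. Put $A=\varprojlim X_n$. By \ref{standard}(b), the limit of the $\mathbb E_n$ is an exact sequence
$$0\to LA\xrightarrow{\varphi^A}A\to Z\to0,$$
so $A\in\Phi(\A)$. The representations $B_n=\Ker(X_n\to X)$ form a tower of epimorphisms with kernels $\Ker p_n$, and $B_0=0$. By \ref{standard}(b),(c), we get an exact sequence $0\to\varprojlim B_n\to A\to X\to0$ with $\varprojlim B_n\in\Phi(\A)^\perp$. This sequence splits if $X\in{}^\perp(\Phi(\A)^\perp)$. Hence $(\Phi(\A),\Phi(\A)^\perp)$ is a cotorsion pair, and every representation has a special $\Phi(\A)$-precover.

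Preenvelopes follow by Salce's argument. Embed $X$ in an injective representation $I$, and take a special precover $A'\to I/X$ with kernel $B'$. The pullback $I\times_{I/X}A'$ contains $X$ with quotient $A'$, and it lies in $\Phi(\A)^\perp$ as an extension of $I$ by $B'$.

Finally, $L$ is exact and $\A$ is closed under kernels of epimorphisms. By the Snake Lemma, $\Phi(\A)$ is closed under them too, and \ref{standard}(d) gives heredity.
\end{proof}

\end{document}
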